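\documentclass[oneside,final,11pt]{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\op}[1]{\left]#1\right[}
\DeclareMathOperator{\DA}{DA}
\DeclareMathOperator{\NBV}{NBV}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}\newtheorem{rem}[teo]{Remark}

\title[Sobczyk's Theorem for subalgebras]{Sobczyk's Theorem for subalgebras of spaces of continuous functions on compact lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B26, 46E15, 54F05}
\keywords{Sobczyk's Theorem; $c_0(I)$-extension property; compact lines; monotonically normal spaces}

\begin{document}

\begin{abstract}
We study the extension of $c_0(I)$-valued operators from a Banach subalgebra $C(M)$ of $C(K)$, where $K$ is a compact line, with no monotonicity assumption on the map $\phi:K\to M$ that induces it. If $M$ contains no copy of the Cantor set, then all such operators extend, for every set $I$, with a universal bound on the norm. Conversely, every continuous image of a compact line that contains a Cantor set is the spectrum of a subalgebra for which extension fails already for $c_0$. The main tool is a comparison theorem: among all continuous surjections between compact lines, the increasing ones are the worst case for the extension problem. In particular, Sobczyk's Theorem holds, for every $I$ and with constant $2$, for each continuous surjection between compact lines that is constant on no nontrivial interval.
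\end{abstract}

\maketitle

\section{Introduction}

An operator with values in $\ell_\infty$ can be extended from a subspace to the ambient Banach space one coordinate at a time. For operators with values in $c_0$ the coordinates cannot be treated separately, and an extension need not exist \cite{Phillips}. Sobczyk's Theorem \cite{Sobczyk} provides one, at the cost of a factor $2$ in the norm, when the ambient space is separable. Much work has gone into finding what remains of this theorem in nonseparable spaces, both for $c_0$ and for the spaces $c_0(I)$ (see \cite{Argyros,Correa,CT,CTJFA,CTlines,RT}).

For spaces of real-valued continuous functions, the basic case is that of a closed subalgebra with unity. Such a subalgebra of $C(K)$ consists of the functions $f\circ\phi$, $f\in C(M)$, for some continuous surjection $\phi:K\to M$ onto a compact Hausdorff space $M$, its {\em spectrum}. One says that $\phi$ has the {\em $c_0(I)$-extension property\/} if every bounded operator from this subalgebra to $c_0(I)$ has a bounded extension to $C(K)$.

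We will use the dual formulation. Write $\mathcal M(K)=C(K)^*$ for the space of finite signed Radon measures and $\phi_*$ for the push-forward. Call a family $(\nu_i)_{i\in I}$ of measures {\em weak*-null\/} if $\big(\nu_i(f)\big)_{i\in I}\in c_0(I)$ for every continuous $f$. Then $\phi$ has the $c_0(I)$-extension property exactly when each weak*-null family $(\nu_i)_{i\in I}$ in $\mathcal M(M)$ has a weak*-null {\em lifting}, that is, a weak*-null family $(\mu_i)_{i\in I}$ in $\mathcal M(K)$ with $\phi_*\mu_i=\nu_i$. We say that the property holds {\em with constant $\lambda$\/} if one can also require $\Vert\mu_i\Vert\le\lambda\Vert\nu_i\Vert$ for all $i$. In that case each operator $T$ has an extension of norm at most $\lambda\Vert T\Vert$.

In this paper $K$ is a {\em compact line}, a linearly ordered set whose order topology is compact. Correa and Tausk \cite{CT} asked which subalgebras of $C(K)$ have the $c_0$-extension property. They showed that the property holds when $M$ is countable, or more generally scattered and hereditarily paracompact, and that it fails for the projection of the double arrow space onto $[0,1]$. Later they extended the countable case to all subspaces with separable dual \cite{CTJFA}. The theory went further for {\em increasing\/} surjections between compact lines. Those with the $c_0$-extension property were characterized in \cite{CTlines}. Ronchim and Tausk \cite{RT} gave an extension criterion for an arbitrary set $I$ and proved that the constant $2$ suffices whenever an extension exists. They single out maps that are not increasing as a much harder case.

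Our main result (Theorem~\ref{thm:final}) determines the spectra for which extension is always possible.

\smallskip
{\em Let $M$ be a continuous image of a compact line and $I$ be an infinite set. Every continuous surjection from a compact line onto $M$ has the $c_0(I)$-extension property if and only if $M$ contains no homeomorphic copy of the Cantor set. In that case the property holds with constant $4+\varepsilon$, for every $\varepsilon>0$.}
\smallskip

We call a space with no copy of the Cantor set {\em Cantor-free}. Such a space can be far from scattered. The double arrow space is an example, and its algebra of continuous functions contains $C[0,1]$.

The central step is a theorem on arbitrary continuous surjections $\phi:K\to L$ between compact lines. Set
\[Q(\phi)=\big\{t\in L:\text{$\phi^{-1}(t)$ contains an interval $[x,x']$ with $x<x'$}\big\}.\]
For increasing maps this is the set that governs the extension problem in \cite{CTlines,RT}. We prove (Theorem~\ref{thm:comparison} and Corollary~\ref{thm:worst}) that {\em if an increasing surjection onto $L$ with the same set $Q(\phi)$ has the $c_0(I)$-extension property, then $\phi$ has it too, with constant $2$}. Thus the known conditions on $Q(\phi)$ that guarantee the property remain sufficient without monotonicity.

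The paper is arranged as follows. In Section~\ref{sec:routes} we lift each measure $\delta_y-\delta_{y'}$ to a combination of four point masses, chosen by means of a well-ordering of $L$, and we locate the points where this choice can be discontinuous. Section~\ref{sec:comparison} obtains the comparison theorem by superposing these liftings. In Section~\ref{sec:free} we build an arbitrary Cantor-free spectrum out of linearly ordered pieces and glue the corresponding liftings. Section~\ref{sec:negative} contains the converse. It also characterizes the finite-to-one maps with the extension property on a Cantor-free line, such as the double arrow space. We do not obtain a criterion that decides the property for every individual map; see Remark~\ref{thm:open}.

\section{Lifting of two-point measures}\label{sec:routes}

In this section and the next, $\phi:K\to L$ is a continuous surjection between compact lines. We write $[a;b]$ and $\op{a;b}$ for the closed and open intervals with extremities $a$ and $b$, taken in either order. A point $z\ne\max L$ is a {\em right limit point\/} of $D\subset L$ if $D$ meets $\op{z,s}$ for all $s>z$. Left limit points are defined symmetrically. A {\em jump over $z\in L$\/} is a pair of consecutive points of $K$ whose images lie strictly on opposite sides of $z$. When an ultrafilter is given, limits are taken along it, and ``a.e.'' means ``on a set belonging to the ultrafilter''.

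\begin{lem}\label{thm:basic}
\begin{itemize}
\item[(a)] If $A$ and $B$ are disjoint closed subsets of a compact line, then the increasing sequences whose terms lie alternately in $A$ and $B$ have bounded length.
\item[(b)] If two families $(a_p)$ and $(b_p)$ in a compact line have distinct limits along an ultrafilter, then there are two distinct points that belong to $[a_p;b_p]$ a.e.
\item[(c)] Let $J$ be a closed interval of $K$ that contains no jump over $z$. If $\phi$ takes on $J$ a value $\le z$ and a value $\ge z$, then $z\in\phi[J]$.
\end{itemize}
\end{lem}
\begin{proof}
For (a), cover the line by finitely many convex open sets, each missing $A$ or $B$. None of them contains two terms of the sequence.

For (b), let $c<d$ be the limits. If $\op{c,d}$ has two points, take these. Otherwise $c$ has an immediate successor and $d$ an immediate predecessor, and we take $c$ and $d$.

If (c) fails, the conditions $\phi<z$ and $\phi>z$ split $J$ into two nonempty closed sets. The least point of the one that does not contain $\min J$ has an immediate predecessor, and these two points form a jump over $z$.
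\end{proof}

For $t\in L$, let $\mathcal C^+(t)$ and $\mathcal C^-(t)$ be the collections of convex components in $K$ of the sets $\{\phi>t\}$ and $\{\phi<t\}$.

\begin{lem}
The collections $\mathcal C^+(t)$ and $\mathcal C^-(t)$ are countable.
\end{lem}
\begin{proof}
For $C\in\mathcal C^+(t)$, the maximum $m(C)$ of $\phi$ on $\overline C$ is attained in $C$, since $\phi\le t$ on $\overline C\setminus C$. Between any two members of $\mathcal C^+(t)$ there is a point where $\phi\le t$. By Lemma~\ref{thm:basic}(a), for each $s>t$ only finitely many members satisfy $m(C)\ge s$. Hence $C\mapsto\big\vert\{C':m(C')\ge m(C)\}\big\vert$ is a finite-to-one map into $\omega$. The case of $\mathcal C^-(t)$ is symmetric.
\end{proof}

A {\em closure function\/} is a map $\sigma$ that assigns to each $t\in L$ a countable subset of $L$. A set $D\subset L$ is {\em $\sigma$-closed\/} if $\sigma(t)\subset D$ for all $t\in D$. We define a closure function $\sigma_\phi$ by letting $\sigma_\phi(t)$ consist of the points
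\[\phi(\min\overline C),\quad\phi(\max\overline C),\quad\min\phi[\overline C],\quad\max\phi[\overline C],\qquad C\in\mathcal C^+(t)\cup\mathcal C^-(t).\]
We denote by $W(\phi)$ the set of $z\in L$ for which there are arbitrarily long increasing sequences in $K$ along which $\phi$ is alternately less than $z$ and greater than $z$.

\begin{defin}
Let $\Pi=\{(y,y')\in L^2:y<y'\}$. A {\em route\/} for $(y,y')\in\Pi$ is a quadruple $(a,b,b',a')\in K^4$ with
\[\phi(a)=y,\qquad\phi(b)=\phi(b'),\qquad\phi(a')=y'.\]
Its {\em legs\/} are $J=[a;b]$ and $J'=[a';b']$, and its {\em open legs\/} are $\op{a;b}$ and $\op{a';b'}$. The route {\em avoids\/} $t\in L$ if $\phi$ does not take the value $t$ on the open legs. It is {\em reduced\/} if:
\begin{itemize}
\item[(R1)] $J\cap\phi^{-1}(y)=\{a\}$ and $J'\cap\phi^{-1}(y')=\{a'\}$;
\item[(R2)] $(b,b')$ is the only pair $(x,x')\in J\times J'$ with $\phi(x)=\phi(x')$.
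\end{itemize}
\end{defin}

Routes exist, since one may take $b=b'=a'$. A route gives the lifting $\delta_a-\delta_b+\delta_{b'}-\delta_{a'}$ of $\delta_y-\delta_{y'}$. As in Veech's proof of Sobczyk's Theorem \cite{Veech}, this is a norm-preserving lifting corrected by an element of the kernel of $\phi_*$ of no greater norm.

By compactness and Zorn's Lemma, the legs of any route contain the legs of a route that is minimal for inclusion of legs. A minimal route is reduced, because a point violating (R1) could replace $a$ or $a'$, and a pair violating (R2) could replace $(b,b')$.

Once a route has been chosen for each $p\in\Pi$, we regard $y,y',a,b,b',a'$ as functions of $p$. The next proposition is the main technical result of the paper.

\begin{prop}\label{thm:routes}
Let $\sigma$ be a closure function with $\sigma_\phi(t)\subset\sigma(t)$ for all $t$. One can choose a reduced route for each $p\in\Pi$ so that the following holds. Suppose that $y$ and $y'$ have the same limit $z$ along an ultrafilter on $\Pi$, and that a point $x\in K$ belongs a.e.\ to an open leg. Then there is a $\sigma$-closed set $D$ satisfying one of the following conditions:
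\begin{itemize}
\item[(A)] $z$ is a limit point of $D$ from both sides, $\phi(x)=z\notin D$, and either $z\in W(\phi)$ or $y<z<y'$ a.e.;
\item[(B)] $z$ is a limit point of $D$ from exactly one side, and $y<z<y'$ a.e.
\end{itemize}
\end{prop}
\begin{proof}
Each point of $L$ lies in a countable $\sigma$-closed set. List one such set for each point in a sequence of length $\omega$, with repetitions allowed, and concatenate these sequences. This gives an enumeration $(t_\xi)_{\xi<\vartheta}$ of $L$ such that $\{t_\xi:\xi<\lambda\}$ is $\sigma$-closed whenever $\lambda$ is zero or a limit ordinal.

The routes for $p$ that avoid a given point form a closed subset of $K^4$. By compactness there is a largest $\beta(p)\le\vartheta$ such that some route for $p$ avoids all $t_\xi$ with $\xi<\beta(p)$. We choose a reduced route with this property.

Now fix an ultrafilter and points $z$ and $x$ as in the statement. The argument below is unaffected by interchanging $(y,a,b)$ with $(y',a',b')$ or by reversing the order of $L$. So assume that $x\in\op{a;b}$ a.e., and put $h=\phi(x)$.

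Let $\beta$ be the least ordinal such that $\beta(p)\le\beta$ a.e. We have $\beta<\vartheta$, since $h$ is a.e.\ not avoided. Write $\beta=\lambda+n$, with $n$ finite and $\lambda$ zero or a limit ordinal, and set
\[D=\{t_\xi:\xi<\lambda\},\qquad S=\{t_\xi:\lambda\le\xi\le\beta\}.\]
Then $D$ is $\sigma$-closed, $S$ is finite, and:
\begin{itemize}
\item[(i)] each fixed $d\in D$ is avoided a.e.\ by the chosen route, so in particular $h\notin D$;
\item[(ii)] a.e., no route for $p$ avoids all points of $D\cup S$.
\end{itemize}

\smallskip\noindent
{\em Step 1: no point of $D$ lies strictly between $z$ and $h$.}
Suppose, say, that $z<d<h$ with $d\in D$, and let $C\in\mathcal C^+(d)$ contain $x$. Since $\phi(a)<d$ a.e., we have $a\notin\overline C$ a.e. The extremity of $\overline C$ closest to $a$ then lies in $\op{a;b}$. There are at most two possibilities for this extremity, and both are mapped into $\sigma_\phi(d)\subset D$. This contradicts (i).

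\smallskip\noindent
{\em Step 2: if $z\in\overline D$, then both points of any jump over $z$ are mapped into $D$.}
Some $d\in D$ lies strictly between the two values. The two points are then extremities of members of $\mathcal C^+(d)$ and $\mathcal C^-(d)$.

\smallskip\noindent
{\em Step 3: one of $y$, $y'$ approaches $z$ strictly from a side on which $z$ is a limit point of $D$.}
Suppose that $y$ does not. Let $c=\lim a$, so that $\phi(c)=z$, and let $e$ be the point of $[a;c]\cap\phi^{-1}(z)$ closest to $a$. We claim that
\begin{equation}\label{eq:join}
\phi\big[\op{a;e}\big]\cap(D\cup S)=\emptyset\quad\text{a.e.}
\end{equation}
For each neighborhood $V$ of $z$, a.e.\ $\phi$ maps $[a;c]$ into $V$ and hence maps $\op{a;e}$ into $V\setminus\{z\}$. This takes care of $S$, and also of $D$ if $z\notin\overline D$. If $y=z$ a.e., then $e=a$ and \eqref{eq:join} is trivial.

In the remaining case $z\in\overline D$ and, say, $y>z$ a.e. Then there is $s>z$ with $\op{z,s}\cap D=\emptyset$. A.e.\ we have $\phi<s$ on $[a;c]$, so by Step~2 this interval contains no jump over $z$. By Lemma~\ref{thm:basic}(c), $\phi$ maps $\op{a;e}$ into $\op{z,s}$, which proves \eqref{eq:join}.

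If $y'$ also failed the assertion of Step~3, we would obtain a point $e'$ in the same way, and the route $(a,e,e',a')$ would contradict (ii).

\smallskip
We may now assume that $z$ is a left limit point of $D$ and that one of $y,y'$ is a.e.\ less than $z$. By Step~1, $h\ge z$, and $h=z$ if $z$ is also a right limit point of $D$. Thus (A) or (B) holds if $z$ lies a.e.\ strictly between $y$ and $y'$. Likewise, (A) holds if $z\in W(\phi)$ and $z$ is a right limit point of $D$. It remains to rule out the following situation:
\begin{equation}\label{eq:remaining}
y,y'\le z\ \text{a.e.,\quad and $z\notin W(\phi)$ or $z$ is not a right limit point of $D$.}
\end{equation}

\smallskip\noindent
{\em Step 4: under \eqref{eq:remaining}, a.e.\ neither leg contains a jump over $z$.}
Let $\mathcal G$ be the collection of convex components of $\{\phi\ge z\}$ on which $\phi$ takes a value that belongs to $D$ and is greater than $z$. Between any two of them there is a point where $\phi<z$. So $\mathcal G$ is finite: this follows from the definition of $W(\phi)$ if $z\notin W(\phi)$, and from Lemma~\ref{thm:basic}(a) if $z$ is not a right limit point of $D$.

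By Step~2, each jump over $z$ includes an extremity of a member of $\mathcal G$. Hence there are only finitely many such jumps. Suppose that a fixed one were contained a.e.\ in a leg. By Step~2 and (i), its two points would a.e.\ be the extremities of that leg. Then $y$ or $y'$ would a.e.\ be a constant different from $z$, which is impossible.

\smallskip\noindent
{\em Step 5: \eqref{eq:remaining} is impossible.}
The following assertions hold a.e. Put $w=\phi(b)=\phi(b')$. As $y\le z\le h$, Step~4 and Lemma~\ref{thm:basic}(c) show that $\phi$ takes the value $z$ on $[a;x]$, an interval that does not contain $b$. If $w\ge z$, then $\phi$ also takes the value $z$ on $J'$, against (R2). So $w<z$. Then $\phi$ takes the value $z$ on $[x;b]$, which does not contain $a$, and (R1) gives $y<z$.

Pick $d\in D$ with $\max\{y,w\}<d<z$. Let $m$ be the maximum of $\phi$ on $J$, attained at $x_m$, so that $m\ge h\ge z$. The member of $\mathcal C^+(d)$ containing $x_m$ lies in $\op{a;b}$. Therefore $m\in\sigma_\phi(d)\subset D$, and $m>z$ because $h\notin D$.

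It follows that the convex component of $\{\phi\ge z\}$ containing $x_m$ belongs to $\mathcal G$. It lies in $\op{a;b}$, so the maximum of $\phi$ on it is $m$. Since $\mathcal G$ is finite, $m$ is a.e.\ equal to a fixed element of $D$, which is not avoided. This contradicts (i).
\end{proof}

\begin{lem}\label{thm:shrink}
Suppose that a reduced route is chosen for each $p\in\Pi$, and that $y$ and $y'$ converge to $z$ along an ultrafilter. Assume that every point $x$ lying a.e.\ in an open leg satisfies $\phi(x)=z\notin Q(\phi)$. Then $\lim a=\lim b$ and $\lim a'=\lim b'$.
\end{lem}
\begin{proof}
Let $E$ be the convex set of points that belong a.e.\ to $J$. A point of $E$ is a.e.\ equal to $a$, or lies a.e.\ in $\op{a;b}$, or is a.e.\ equal to $b$. Points of the first two kinds are mapped to $z$. Suppose that $\lim a\ne\lim b$, so that $E$ has at least two points by Lemma~\ref{thm:basic}(b).

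If $\phi[E]=\{z\}$, then $z\in Q(\phi)$, so there are no points of the second kind. Thus a.e.\ $a\ne b$ and $\phi(a)=\phi(b)$, against (R1).

Otherwise $b$ is a.e.\ a fixed point with $\phi(b)\ne z$. Then $\lim a'$ and $\lim b'$ have different images, so at least two points belong a.e.\ to $J'$ as well. For each leg, one of the two points found is of the first or second kind. Hence a.e.\ both legs meet $\phi^{-1}(z)$, against (R2). The second equality follows by symmetry.
\end{proof}

\section{Operator extension through maps between compact lines}\label{sec:comparison}

A measure $\nu\in\mathcal M(L)$ is identified with the function $F_\nu(t)=\nu\big([\min L,t]\big)$. This identifies $\mathcal M(L)$ with the space $\NBV(L)$ of right-continuous functions of bounded variation \cite[Lemma~3.1]{CTJFA}. Following \cite{RT}, a family $(F_i)_{i\in I}$ is {\em of type $c_0\ell_1$ over $Q\subset L$\/} if one can write $F_i(t)=a_{i,t}+b_{i,t}$ for $t\in Q$, with $(a_{i,t})_{i\in I}\in c_0(I)$ for each $t$ and $\sup_i\sum_{t\in Q}\vert b_{i,t}\vert<+\infty$.

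Measures on compact lines have separable support \cite[Lemma~2.1]{KK}. We also use the following facts about a weak*-null family $(F_i)_{i\in I}$ in $\NBV(L)$.
\begin{itemize}
\item[(F1)] For each $t$, the set $\{i:F_i(t)\ne0\}$ is countable \cite[Lemma~2.20]{RT}.
\item[(F2)] Given $u<v$ and $\varepsilon>0$, only finitely many $i$ satisfy $\vert F_i\vert\ge\varepsilon$ on all of $\left[u,v\right[$. If this interval is infinite, see \cite[Lemma~4.11]{RT}. Otherwise $[\min L,u]$ is clopen and $\lim_iF_i(u)=0$.
\item[(F3)] The family has a weak*-null lifting through a continuous {\em increasing\/} surjection $\pi$ from a compact line onto $L$ if and only if it is of type $c_0\ell_1$ over $Q(\pi)$ \cite[Theorem~2.7]{RT}.
\item[(F4)] The sets over which the family is of type $c_0\ell_1$ form a $\sigma$-ideal \cite[Corollary~2.23]{RT}, and this ideal contains all scattered subspaces of $L$.
\end{itemize}
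The last assertion comes from \cite[Theorem~4.9]{RT}. That theorem applies to any subspace with an assignment of neighborhoods $V_t$ such that every set $A$ with $A\subset\bigcap_{t\in A}V_t$ is countable. In a scattered space, choose $V_t$ so that all its other points have smaller Cantor--Bendixson rank than $t$; such a set $A$ then has at most one point.

We first show that $W(\phi)$ can be detected by a weak*-null family on $L$.

\begin{lem}\label{thm:auxiliary}
There are intervals $\left[u_j,v_j\right[$ in $L$, indexed by a disjoint union $\Gamma=\bigcup_{n\ge1}\Gamma_n$, with the following properties. Those indexed by the same $\Gamma_n$ are pairwise disjoint, the family $(\delta_{u_j}-\delta_{v_j})_{j\in\Gamma}$ is weak*-null, and each point of $W(\phi)$ lies in $\left[u_j,v_j\right[$ for infinitely many $j$.
\end{lem}
\begin{proof}
Let $R_n$ be the set of $(u,v)\in\Pi$ for which there are $x_1<\dots<x_{2n}$ in $K$ with $\phi(x_k)\le u$ for odd $k$ and $\phi(x_k)\ge v$ for even $k$. By compactness, $R_n$ is closed in $\Pi$. If $(u,v)\in R_n$ and $u\le u'<v'\le v$, then $(u',v')\in R_n$. By Lemma~\ref{thm:basic}(a), each pair belongs to only finitely many $R_n$.

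Let $U_n$ be the union of the intervals $\op{u,v}$ with $(u,v)\in R_n$. It contains $W(\phi)$. For $t\in U_n$, put
\[r(t)=\max\{v:(t,v)\in R_n\},\qquad l(t)=\min\{u:(u,t)\in R_n\}.\]
In each convex component $C$ of $U_n$ choose a point $s_0$. For $k\ge0$, define $s_{k+1}=r(s_k)$ as long as $s_k\in U_n$, and $s_{-k-1}=l(s_{-k})$ as long as $s_{-k}\in U_n$.

If the first sequence is infinite, its supremum $s$ is not in $U_n$. Indeed, $u<s<v$ with $(u,v)\in R_n$ would give $s_{k+1}\ge v$ for large $k$. The same holds for the infimum of the second sequence. So the disjoint intervals $\left[s_k,s_{k+1}\right[$ cover $C$. Their union is $C$, with possibly one extra point immediately to the left of $C$. Let $\Gamma_n$ index all these intervals, for all components $C$. They are pairwise disjoint and cover $U_n$.

If the resulting family of measures were not weak*-null, then $u_j$ and $v_j$ would have distinct limits along a free ultrafilter on $\Gamma$. By Lemma~\ref{thm:basic}(b), there would be $u<v$ with $u_j\le u<v\le v_j$ for infinitely many $j$. Each $\Gamma_n$ contains at most one such $j$, and contains one only if $(u,v)\in R_n$. This is a contradiction.
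\end{proof}

\begin{lem}\label{thm:capture}
Let $(\nu_i)_{i\in I}$ be weak*-null in $\mathcal M(L)$, put $F_i=F_{\nu_i}$, and assume that $(F_i)_{i\in I}$ is of type $c_0\ell_1$ over $Q$. There is a closure function $\sigma$ such that, for every $\sigma$-closed set $D$:
\begin{itemize}
\item[(a)] if $F_i$ does not vanish identically on $D$, then $\supp\nu_i\subset\overline D$;
\item[(b)] if $z\in Q$ is a right limit point of $D$ and $\big(F_i(z)\big)_{i\in I}\notin c_0(I)$, then $z\in D$.
\end{itemize}
\end{lem}
\begin{proof}
Take $a_{i,t}$ and $b_{i,t}$ as in the definition of type $c_0\ell_1$. Let $S_i$ be a countable set containing $\{t\in Q:b_{i,t}\ne0\}$ and a dense subset of $\supp\nu_i$. By (F1), the formula $\sigma(t)=\bigcup\{S_i:F_i(t)\ne0\}$ defines a closure function, and (a) is clear.

In (b), there is an $i$ with both $F_i(z)\ne0$ and $b_{i,z}\ne0$. By right-continuity, $F_i(d)\ne0$ for some $d\in D$. Hence $z\in S_i\subset D$.
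\end{proof}

\begin{lem}\label{thm:layers}
Let $\nu\in\mathcal M(L)$ have finite support and satisfy $\nu(L)=0$. Then $\nu=\sum_pc_p(\delta_y-\delta_{y'})$, where $p=(y,y')$ runs over the pairs in $\Pi$ with entries in $\supp\nu$, and
\[\sum_p\vert c_p\vert=\tfrac12\Vert\nu\Vert,\qquad\sum_{y\le t<y'}\vert c_p\vert=\vert F_\nu(t)\vert\quad(t\in L).\]
\end{lem}
\begin{proof}
For $r>0$, the convex components of $\{F_\nu>r\}$ and $\{F_\nu<-r\}$ are intervals $\left[y,y'\right[$ with $y,y'\in\supp\nu$. Let $\vert c_p\vert$ be the Lebesgue measure of the set of $r$ for which $\left[y,y'\right[$ is such a component, and give $c_p$ the sign of $F_\nu(y)$. Integration in $r$ yields $F_\nu(t)=\sum_{y\le t<y'}c_p$ and the second formula. The sum of $\vert c_p\vert$ over the pairs having a given point $e$ as an entry is the size $\vert\nu(\{e\})\vert$ of the step of $F_\nu$ at $e$. Adding over $e$ gives the first formula.
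\end{proof}

\begin{teo}\label{thm:comparison}
Let $\phi:K\to L$ be a continuous surjection between compact lines and $I$ be a set. Assume that every weak*-null family in $\NBV(L)$ indexed by $I$ is of type $c_0\ell_1$ over $Q(\phi)$. Then $\phi$ has the $c_0(I)$-extension property with constant $2$.
\end{teo}
\begin{proof}
We may assume that $I$ is infinite. Adding zeros, we see that the hypothesis applies to all families with at most $\vert I\vert$ members.

Let $(\nu_i)_{i\in I}$ be weak*-null in $\mathcal M(L)$. Subtracting a suitable multiple of the positive or negative part, write $\nu_i=\nu'_i+\nu''_i$ with
\[\nu'_i(L)=0,\qquad\Vert\nu''_i\Vert=\vert\nu_i(L)\vert,\qquad\Vert\nu'_i\Vert+\Vert\nu''_i\Vert=\Vert\nu_i\Vert.\]
The family $(\nu''_i)$ tends to zero in norm and is lifted by the Hahn--Banach Theorem. So we may assume that $\nu_i(L)=0$ for all $i$. Put $F_i=F_{\nu_i}$ and let $L_0$ be the closure of $\bigcup_i\supp\nu_i$.

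\smallskip\noindent
{\em The routes.}
Take intervals as in Lemma~\ref{thm:auxiliary}, and let $\Gamma'$ be the set of $j$ such that $\op{u_j,v_j}$ meets $L_0$. Each such interval has positive $\vert\nu_i\vert$-measure for some $i$. By disjointness within each $\Gamma_n$, we get $\vert\Gamma'\vert\le\vert I\vert$.

Apply Lemma~\ref{thm:capture} with $Q=Q(\phi)$ to $(\nu_i)_{i\in I}$ and to $(\delta_{u_j}-\delta_{v_j})_{j\in\Gamma'}$, obtaining $\sigma_1$ and $\sigma_2$. Choose routes by Proposition~\ref{thm:routes} for the closure function
\[\sigma(t)=\sigma_\phi(t)\cup\sigma_1(t)\cup\sigma_2(t)\cup\{u_j:j\in\Gamma,\ u_j\le t<v_j\},\]
and set $\Lambda(p)=\delta_a-\delta_b+\delta_{b'}-\delta_{a'}$.

\smallskip\noindent
{\em The liftings.}
Suppose that $\nu_i\ne0$. Let $E$ range over the finite subsets of $\supp\nu_i$ that contain its maximum, directed by inclusion. Let $\nu^E_i$ be the image of $\nu_i$ under the map that sends each point $t$ of the support to the least point of $E$ that is $\ge t$. Then $\Vert\nu_i^E\Vert\le\Vert\nu_i\Vert$. Moreover, $\nu_i^E\to\nu_i$ in the weak* topology, since $\nu_i^E(f)$ is a Riemann--Stieltjes sum on the compact line $\supp\nu_i$ (see the proof of \cite[Lemma~3.1]{CTJFA}).

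Let $c^{i,E}_p$ be the coefficients given by Lemma~\ref{thm:layers} for $\nu^E_i$, and let $\mu_i$ be a weak* cluster point of the net $\sum_pc_p^{i,E}\Lambda(p)$. Then $\phi_*\mu_i=\nu_i$ and $\Vert\mu_i\Vert\le2\Vert\nu_i\Vert$. For $A\subset\Pi$, put
\[w_i(A)=\limsup_E\sum_{p\in A}\vert c_p^{i,E}\vert.\]
If $\nu_i=0$, put $\mu_i=0$ and $w_i=0$. Lemma~\ref{thm:layers} and the regularity of $\nu_i$ give
\begin{equation}\label{eq:weights}
w_i\big(\{y\le t<y'\}\big)=\vert F_i(t)\vert,\qquad w_i\big(\{y<t\le y'\}\big)=\big\vert\nu_i\big(\left[\min L,t\right[\big)\big\vert.
\end{equation}
The sets $A\subset\Pi$ with $\lim_iw_i(A)=0$ form an ideal $\mathcal N$.

\smallskip\noindent
{\em Claim: $\Lambda(p)\to0$ weak* along every ultrafilter on $\Pi$ disjoint from $\mathcal N$.}

Fix such an ultrafilter. For $u<v$, the set $\{y\le u,\ v\le y'\}$ belongs to $\mathcal N$, by \eqref{eq:weights} and (F2). So does the set of pairs with an entry outside $L_0$. By Lemma~\ref{thm:basic}(b), $y$ and $y'$ have a common limit $z$, and $z\in L_0$. In view of Lemma~\ref{thm:shrink}, it suffices to show that $\phi(x)=z\notin Q(\phi)$ whenever $x$ lies a.e.\ in an open leg. Given such an $x$, take $D$ as in Proposition~\ref{thm:routes}.

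Suppose first that $y<z<y'$ a.e. Then $\{y<z<y'\}\notin\mathcal N$. By \eqref{eq:weights}, there are $\varepsilon>0$ and an infinite $I_0\subset I$ with
\[\vert F_i(z)\vert\ge\varepsilon,\qquad\big\vert\nu_i\big(\left[\min L,z\right[\big)\big\vert\ge\varepsilon\qquad(i\in I_0).\]
Since $z$ is a limit point of $D$ from at least one side, none of these $F_i$ vanishes identically on $D$. Thus $\supp\nu_i\subset\overline D$ for $i\in I_0$.

If $D$ missed $\op{z,s}$ for some $s>z$, then each $F_i$ with $i\in I_0$ would be constant on $\left[z,s\right[$, with modulus at least $\varepsilon$. This contradicts (F2). In the same way, using $\left[s,z\right[$, we see that $D$ meets $\op{s,z}$ for all $s<z$. So (B) fails and (A) holds. Hence $\phi(x)=z\notin D$, and Lemma~\ref{thm:capture}(b) for $\sigma_1$ gives $z\notin Q(\phi)$.

In the other case, (A) holds with $z\in W(\phi)$. As $z$ is a right limit point of $D$ and $z\notin D$, the last term in the definition of $\sigma$ shows that $z\ne u_j$ for all $j$. So $z\in\op{u_j,v_j}$ for infinitely many $j$, and these belong to $\Gamma'$ because $z\in L_0$. Lemma~\ref{thm:capture}(b) for $\sigma_2$ again gives $z\notin Q(\phi)$. The claim is proved.

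\smallskip
Finally, let $f\in C(K)$ and $\varepsilon>0$. The set $A=\{p:\vert\Lambda(p)(f)\vert>\varepsilon\}$ belongs to $\mathcal N$. Otherwise it would belong to an ultrafilter disjoint from $\mathcal N$, against the claim. Since
\[\vert\mu_i(f)\vert\le\tfrac\varepsilon2\Vert\nu_i\Vert+4\Vert f\Vert\,w_i(A),\]
the family $(\mu_i)_{i\in I}$ is weak*-null.
\end{proof}

For $Q\subset L$, let $\DA(L;Q)$ be the set $(L\times\{0\})\cup(Q\times\{1\})$, ordered lexicographically. It is a compact line, and its first projection $\pi$ is a continuous increasing surjection with $Q(\pi)=Q$. Theorem~\ref{thm:comparison} and (F3) give the following.

\begin{cor}\label{thm:worst}
For a compact line $L$, a subset $Q$ of $L$ and a set $I$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] the projection $\DA(L;Q)\to L$ has the $c_0(I)$-extension property;
\item[(b)] every continuous surjection $\phi$ from a compact line onto $L$ with $Q(\phi)\subset Q$ has the $c_0(I)$-extension property with constant $2$.\qed
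\end{itemize}
\end{cor}

\begin{cor}
If $Q(\phi)$ is a countable union of scattered sets, then $\phi$ has the $c_0(I)$-extension property with constant $2$, for every $I$. This holds in particular if $\phi$ is constant on no interval with more than one point.
\end{cor}
\begin{proof}
Use Theorem~\ref{thm:comparison} and (F4).
\end{proof}

\begin{cor}\label{thm:freeline}
Every continuous surjection from a compact line onto a Cantor-free compact line $L$ has the $c_0(I)$-extension property with constant $2$, for every $I$.
\end{cor}
\begin{proof}
Let $(\nu_i)_{i\in I}$ be weak*-null and $F_i=F_{\nu_i}$. We show that $(F_i)$ is of type $c_0\ell_1$ over $L$. Let $P_n$ be the set of points that belong to the interior of $\{\vert F_i\vert>1/n\}$ for infinitely many $i$. If $t\notin\bigcup_nP_n$, then the numbers
\[\alpha_{i,t}=\min\Big\{\vert F_i(t)\vert,\ \big\vert\nu_i\big(\left[\min L,t\right[\big)\big\vert\Big\}\]
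tend to zero in $i$. Since $\vert F_i(t)\vert\le\alpha_{i,t}+\vert\nu_i(\{t\})\vert$, the family is of type $c_0\ell_1$ over $L\setminus\bigcup_nP_n$. By (F4), it remains to check that each $P_n$ is scattered.

Suppose that a nonempty set $A\subset P_n$ has no isolated points. Choose recursively closed intervals $H_s$ and distinct indices $i_s$, for $s\in2^{<\omega}$, so that the interior of $H_s$ meets $A$, $\vert F_{i_s}\vert>1/n$ on $H_s$, and $H_{s0}$, $H_{s1}$ are disjoint subsets of $H_s$. By (F2), the intersection along each branch is a single point. This defines a continuous injection of $2^\omega$ into $L$, a contradiction.
\end{proof}

The constant $2$ cannot be lowered, even for $L=[0,\omega]$; see \cite[Proposition~3.5]{CT}.

\section{Subalgebras with Cantor-free spectrum}\label{sec:free}

We now drop the assumption that the spectrum is ordered. All spaces are Hausdorff. A continuous image of a compact line need not be orderable, even if it is separable and zero-dimensional \cite{NPT}. In the Cantor-free case it at least has an orderable piece.

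\begin{lem}\label{thm:piece}
Let $M$ be a nonempty Cantor-free continuous image of a compact line. Then some nonempty open subset of $M$ has closure homeomorphic to a compact line.
\end{lem}
\begin{proof}
We may assume that $M$ has no isolated points. Take a continuous surjection $\phi:K\to M$ from a compact line such that no proper closed subset of $K$ is mapped onto $M$. For a nonempty open $O\subset K$, the image $\phi[O]$ contains the nonempty open set $M\setminus\phi[K\setminus O]$. So $\phi$ is not constant on $O$, and in particular $K$ has no isolated points.

Call $[c,d]$ a {\em loop\/} if $\op{c,d}\ne\emptyset$ and $\phi(c)=\phi(d)$. Suppose that some interval $H=[u,v]$ with $\op{u,v}\ne\emptyset$ contains no loop. Then the fibers of $\phi\vert_H$ are closed intervals, so $\phi[H]$ is homeomorphic to a compact line. It has nonempty interior, and we are done.

Otherwise every nonempty open subset of $K$ contains a loop. We can then choose loops $[c_s,d_s]$, $s\in2^{<\omega}$, such that $[c_{s0},d_{s0}]$ and $[c_{s1},d_{s1}]$ lie in $\op{c_s,d_s}$ and have disjoint images. For $\tau\in2^\omega$, put $c_\tau=\sup_nc_{\tau\vert n}$ and $d_\tau=\inf_nd_{\tau\vert n}$. By continuity, $\phi(c_\tau)=\phi(d_\tau)$; call this point $g(\tau)$. The map $g$ is injective. If $\tau'\ne\tau$ and $\tau'\vert n=\tau\vert n$, then
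\[c_{\tau'}\in[c_{\tau\vert n},c_\tau]\cup[d_\tau,d_{\tau\vert n}].\]
These sets decrease to $\{c_\tau,d_\tau\}$, so $g$ is continuous at $\tau$. Thus $M$ contains a Cantor set, a contradiction.
\end{proof}

The following retractions are standard.

\begin{lem}\label{thm:retraction}
Let $X$ be a nonempty closed subset of a zero-dimensional compact line $K$. There is a continuous retraction of $K$ onto $X$ that is locally constant on $K\setminus X$.
\end{lem}
\begin{proof}
If $x<x'$ are consecutive in $X$, choose consecutive points $u<u'$ of $K$ in $[x,x']$. Send $[x,u]$ to $x$ and $[u',x']$ to $x'$. Send the points below $\min X$ to $\min X$ and those above $\max X$ to $\max X$.
\end{proof}

Until Theorem~\ref{thm:free}, fix a set $I$ and a continuous surjection $\phi:K\to M$, where $K$ is a zero-dimensional compact line. We will glue liftings over locally compact subspaces $V$ of $M$. A gluing argument for one-point compactifications of topological sums appears in \cite[Theorem~3.2]{CT}. Here we need an estimate that survives arbitrarily many gluings along arbitrary closed sets.

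Write $\widehat V=\phi^{-1}[V]$. A family of finite Radon measures on a locally compact space $X$ is {\em null on $X$\/} if it is bounded and tends to zero on each element of $C_0(X)$. For a partition $\mathcal P$ of $X$ into open sets, put $\Vert m\Vert_{\mathcal P}=\sum_{P\in\mathcal P}\vert m(P)\vert$.

\begin{defin}
A locally compact subspace $V$ of $M$ is {\em tame\/} if the following holds. Let $\varepsilon>0$, let $\mathcal P$ be a partition of $\widehat V$ into relatively open sets, and let $(m_i)_{i\in I}$ be a bounded family of measures on $\widehat V$ such that $(\phi_*m_i)$ is null on $V$. Then there are measures $k_i$ on $\widehat V$ such that $\phi_*k_i=0$, the family $(m_i-k_i)$ is null on $\widehat V$, and
\begin{equation}\label{eq:tame}
\Vert k_i\Vert+3\Vert m_i-k_i\Vert_{\mathcal P}\le(3+\varepsilon)\Vert m_i\Vert\qquad(i\in I).
\end{equation}
\end{defin}

The second term in \eqref{eq:tame} reserves the cost of correcting, at a later stage, the mass that has not yet been cancelled.

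\begin{lem}\label{thm:glue}
Let $V\subset M$ be locally compact. Each of the following conditions implies that $V$ is tame:
\begin{itemize}
\item[(a)] there are a locally finite family $(F_\gamma)$ of tame closed subsets of $V$ and a partition of unity $(g_\gamma)$ on $V$ with $g_\gamma=0$ outside $F_\gamma$;
\item[(b)] there is a closed subset $F$ of $V$ such that $F$ and $V\setminus F$ are tame.
\end{itemize}
\end{lem}
\begin{proof}
Fix $\varepsilon$, $\mathcal P$ and $(m_i)$ as in the definition.

(a) Put $m_{i,\gamma}=(g_\gamma\circ\phi)m_i$. By regularity and local finiteness, $m_i=\sum_\gamma m_{i,\gamma}$ and $\Vert m_i\Vert=\sum_\gamma\Vert m_{i,\gamma}\Vert$. Elements of $C_0(F_\gamma)$ extend to elements of $C_0(V)$, so $(\phi_*m_{i,\gamma})_i$ is null on $F_\gamma$. Obtain $k_{i,\gamma}$ from the tameness of $F_\gamma$, using the trace of $\mathcal P$, and set $k_i=\sum_\gamma k_{i,\gamma}$.

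Adding the inequalities gives \eqref{eq:tame}. A compact subset of $\widehat V$ meets only finitely many $\widehat F_\gamma$. So the bounded family $(m_i-k_i)$ tends to zero on compactly supported functions, and is therefore null.

(b) We may assume that $F\ne\emptyset$. Put $X=\widehat V$ and $Y=\widehat F$. The set $X$ is open in the compact line $K'=\phi^{-1}[\overline V]$. Let $\rho$ be a retraction of $K'$ onto $Y\cup(K'\setminus X)$ as in Lemma~\ref{thm:retraction}.

Let $N$ be the set of $x\in X$ such that $\rho(x)$ belongs to $Y$ and to the same member of $\mathcal P$ as $x$. The set $N$ is open and contains $Y$. It is also closed in $X$, as $\rho$ is locally constant on $X\setminus Y$. For compact $C\subset Y$, the set $\rho^{-1}[C]$ is a compact subset of $X$. Consequently, for $f\in C_0(X)$, the function $\tilde f$ equal to $f\circ\rho$ on $N$ and to zero elsewhere belongs to $C_0(X)$, and $f-\tilde f\in C_0(X\setminus Y)$.

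Let $\mathcal P'$ be the open partition of $X\setminus Y$ formed by the sets $(N\setminus Y)\cap\rho^{-1}(x)$, $x\in Y$, and the sets $P\setminus N$, $P\in\mathcal P$. Apply the tameness of $V\setminus F$ to $\mathcal P'$ and the restrictions $m_i\vert_{X\setminus Y}$, obtaining measures $k_i^1$. Set
\[n_i=m_i\vert_{X\setminus Y}-k_i^1,\qquad m'_i=m_i\vert_Y+\rho_*(n_i\vert_N).\]
We have $\Vert n_i\Vert_{\mathcal P'}=\alpha_i+\beta_i$, where
\[\alpha_i=\Vert\rho_*(n_i\vert_N)\Vert,\qquad\beta_i=\sum_{P\in\mathcal P}\vert n_i(P\setminus N)\vert.\]
Since $(m_i-k_i^1-m'_i)(f)=n_i(f-\tilde f)$, the family $(m_i-k_i^1-m'_i)$ is null on $X$. Pushing forward, we see that $(\phi_*m'_i)$ is null on $V$, hence on $F$.

Apply the tameness of $F$ to $(m'_i)$ and the trace of $\mathcal P$, obtaining $k_i^2$, and put $k_i=k_i^1+k_i^2$. Then $\phi_*k_i=0$ and $(m_i-k_i)$ is null on $X$. For $P\in\mathcal P$, the definition of $N$ gives
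\[(m_i-k_i)(P)=(m'_i-k_i^2)(P\cap Y)+n_i(P\setminus N).\]
Therefore
\begin{align*}
\Vert k_i\Vert+3\Vert m_i-k_i\Vert_{\mathcal P}
&\le\Vert k_i^1\Vert+3\beta_i+(3+\varepsilon)\big(\vert m_i\vert(Y)+\alpha_i\big)\\
&\le\big(1+\tfrac\varepsilon3\big)\big(\Vert k_i^1\Vert+3\Vert n_i\Vert_{\mathcal P'}\big)+(3+\varepsilon)\vert m_i\vert(Y)\\
&\le\big(1+\tfrac\varepsilon3\big)(3+\varepsilon)\Vert m_i\Vert.
\end{align*}
As $\varepsilon$ is arbitrary, $V$ is tame.
\end{proof}

In particular, by (a), a topological sum of tame sets is tame.

\begin{lem}\label{thm:linetame}
If $V\subset M$ is homeomorphic to a locally compact subspace of a Cantor-free compact line, then $V$ is tame.
\end{lem}
\begin{proof}
Assume first that $V$ is compact, or that $V$ is homeomorphic to an interval $\left[u,v\right[$ of a Cantor-free compact line and is not $\sigma$-compact. In the latter case countable subsets of $\left[u,v\right[$ are bounded, so any two closed unbounded subsets meet. Hence $\overline V\setminus V$ is a single point and $\overline V$ is homeomorphic to $[u,v]$.

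In both cases, every countable family of finite Radon measures on $V$, or on $\widehat V$, is concentrated on a compact set. Membership in $c_0(I)$ can be tested on countable subfamilies. Multiplying by a compactly supported function equal to $1$ on that compact set, we see that a null family on $V$ or $\widehat V$ tends to zero on every bounded continuous function. A null family on $\widehat V$ also tends to zero in the seminorm $\Vert\cdot\Vert_{\mathcal P}$, since a compact set meets only finitely many members of $\mathcal P$.

Now let $\varepsilon$, $\mathcal P$ and $(m_i)$ be given. By the above, $(\phi_*m_i)$ is weak*-null in $\mathcal M(\overline V)$. Apply Corollary~\ref{thm:freeline} to $\phi^{-1}[\overline V]\to\overline V$ and restrict the liftings to $\widehat V$. We obtain a null family $(\mu_i)$ on $\widehat V$ with
\[\phi_*\mu_i=\phi_*m_i,\qquad\Vert\mu_i\Vert\le2\Vert m_i\Vert,\qquad\lim_i\Vert\mu_i\Vert_{\mathcal P}=0.\]
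Put $k_i=m_i-\mu_i$ if $3\Vert\mu_i\Vert_{\mathcal P}\le\varepsilon\Vert m_i\Vert$, and $k_i=0$ otherwise. Inequality \eqref{eq:tame} holds in either case. In the second case $\Vert m_i\Vert<3\Vert\mu_i\Vert_{\mathcal P}/\varepsilon$, so $(m_i-k_i)$ is null.

In general, $V$ is homeomorphic to an open subset of a Cantor-free compact line, and so to a topological sum of intervals. By Lemma~\ref{thm:glue}(a), it suffices to treat one interval. A partition of unity with two members reduces the problem further to intervals that contain one of their extremities. If such an interval is not $\sigma$-compact, it was treated above, up to reversing the order. If it is $\sigma$-compact, it has a partition of unity whose supports are compact and form a locally finite family, and Lemma~\ref{thm:glue}(a) applies again.
\end{proof}

Open subsets of $M$ need not be paracompact, so partitions of unity alone do not give a passage from local to global. We use instead the following facts about {\em monotonically normal\/} spaces. Linearly ordered spaces are monotonically normal, and the property passes to subspaces and to images under closed continuous maps \cite{Borges,HLZ}. Thus every subspace of $M$ has it. Monotonically normal spaces are normal and countably paracompact \cite{Rudin}.

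Finally, we use the theorem of Balogh and Rudin \cite{BR}. It states that every open cover of a monotonically normal space has a $\sigma$-disjoint partial refinement by open sets whose uncovered part is the union of a discrete family of closed subspaces, each homeomorphic to a stationary subset of a regular uncountable cardinal.

Call a subset of $M$ {\em hereditarily tame\/} if all its locally compact subspaces are tame.

\begin{lem}\label{thm:local}
A union of hereditarily tame open subsets of $M$ is hereditarily tame.
\end{lem}
\begin{proof}
Let $V$ be a locally compact subspace of the union, and apply the Balogh--Rudin Theorem to the induced cover of $V$. We obtain families $\mathcal V_n$ of pairwise disjoint, hereditarily tame, open subsets of $V$. Put $V_n=\bigcup\mathcal V_n$ and $F=V\setminus\bigcup_nV_n$.

The closed set $F$ is a topological sum of locally compact spaces that embed in ordinal intervals. Ordinal intervals are Cantor-free, so $F$ is tame by Lemmas~\ref{thm:linetame} and~\ref{thm:glue}(a).

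Since $V\setminus F$ is normal and countably paracompact, it has a partition of unity $(g_n)$ whose supports form a locally finite family and satisfy $\supp g_n\subset V_n$. The functions $g_n\chi_O$, $O\in\mathcal V_n$, form a partition of unity on $V\setminus F$. The corresponding sets $O\cap\supp g_n$ form a locally finite family of tame closed subsets of $V\setminus F$. By Lemma~\ref{thm:glue}(a), $V\setminus F$ is tame, and by Lemma~\ref{thm:glue}(b) so is $V$.
\end{proof}

\begin{teo}\label{thm:free}
Let $\phi:K\to M$ be a continuous surjection from a compact line onto a Cantor-free compact space. Then $\phi$ has the $c_0(I)$-extension property with constant $4+\varepsilon$, for every set $I$ and every $\varepsilon>0$.
\end{teo}
\begin{proof}
Liftings to $\DA(K;K)$ can be pushed forward to $K$, so we may assume that $K$ is zero-dimensional. By Lemma~\ref{thm:local}, there is a largest hereditarily tame open set $O\subset M$.

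Suppose that $O\ne M$. By Lemmas~\ref{thm:piece} and~\ref{thm:linetame}, the closed set $M\setminus O$ has a nonempty relatively open subset $A$ that is hereditarily tame. Then $O\cup A$ is open in $M$. For a locally compact $V\subset O\cup A$, the set $V\cap A$ is closed in $V$, so $V$ is tame by Lemma~\ref{thm:glue}(b). This contradicts the maximality of $O$. Hence $M$ is tame.

Given a weak*-null family $(\nu_i)$ in $\mathcal M(M)$, choose $m_i\in\mathcal M(K)$ with $\phi_*m_i=\nu_i$ and $\Vert m_i\Vert=\Vert\nu_i\Vert$. Take $k_i$ as in \eqref{eq:tame} for $\mathcal P=\{K\}$. The measures $m_i-k_i$ form the required lifting.
\end{proof}

The same conclusion holds when $K$ is only a continuous image of a compact line: compose $\phi$ with a surjection from a compact line onto $K$ and push the liftings forward.

\section{Maps that do not have the $c_0$-extension property}\label{sec:negative}

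For the converse we need a sequence of measures none of whose liftings is weak*-null. When $\phi$ is not increasing, the distribution function of a lifting is far from being determined by the original measure. We therefore construct the sequence by a compactness argument that deals with all liftings at once.

\begin{prop}\label{thm:obstruction}
Let $K$ be a compact line, $\phi:K\to M$ a continuous surjection and $\theta:K\to Z$ a continuous increasing surjection onto a closed subset of $[0,1]$. Suppose that $\Delta\subset M$ is a Cantor set and that the sets $R_y=\theta[\phi^{-1}(y)]$, $y\in\Delta$, are finite and pairwise disjoint. If $\phi$ has the $c_0$-extension property, then $Z\setminus Q(\theta)$ contains a Cantor set.
\end{prop}
\begin{proof}
We first show that $\theta^{-1}[R_y]$ is a union of fibers of $\phi$ for all but countably many $y\in\Delta$. Otherwise, for uncountably many $y$ there are $x_y\in\theta^{-1}[R_y]$ and $x'_y\notin\theta^{-1}[R_y]$ with $\phi(x_y)=\phi(x'_y)$. Since $\Delta\times Z$ is separable and metrizable, we can find one such $y$ and a sequence of distinct such $y_n$ with $y_n\to y$ and $\theta(x'_{y_n})\to\theta(x'_y)$.

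Choose $u_n\in\phi^{-1}(y_n)$ with $\theta(u_n)=\theta(x_{y_n})$. The intervals $[u_n;x_{y_n}]$ are pairwise disjoint. By Lemma~\ref{thm:basic}(b), $u_n$ and $x_{y_n}$ have the same limit along a free ultrafilter. The limit $x'$ of $x'_{y_n}$ therefore satisfies $\phi(x')=y$. But $\theta(x')=\theta(x'_y)\notin R_y$, a contradiction.

If $y$ is not exceptional, $y'\in\Delta\setminus\{y\}$ and $\phi_*\mu=\delta_y-\delta_{y'}$, it follows that
\begin{equation}\label{eq:atom}
(\theta_*\mu)(R_y)=1.
\end{equation}
Fix $k$ and an uncountable set $A$ of nonexceptional points with $\vert R_y\vert=k$. List $R_y$ as $r(y)=\big(r_1(y),\dots,r_k(y)\big)\in\R^k$. Each $r_j$ is injective on $A$.

All but countably many points of a subset of $\R$ are condensation points of it from both sides. Apply this to the sets $\{r_j(y):y\in A,\ r(y)\in B\}$, for open boxes $B$ with rational sides, and discard countably many points of $A$. We may then assume the following. Whenever $y\in A$, $B$ is an open box containing $r(y)$, and $U$ is a nonempty open interval with extremity $r_j(y)$, there are infinitely many $y''\in A$ with $r(y'')\in B$ and $r_j(y'')\in U$.

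We now build a finitely branching tree of open boxes, each meeting $r[A]$. Its levels are numbered $n=2,3,\dots$, and the boxes of level $n$ have diameter less than $1/n$. Start with any one such box at level $2$. Given a box $B$ of level $n$, choose $y\in A$ with $r(y)\in B$. Choose $y'\in\Delta\setminus\{y\}$ within $1/n$ of $y$, in a fixed metric on $\Delta$, and put $\nu_B=\delta_y-\delta_{y'}$. The set
\[\mathcal K_B=\big\{\theta_*\mu:\mu\in\mathcal M(K),\ \Vert\mu\Vert\le n,\ \phi_*\mu=\nu_B\big\}\]
is nonempty and weak*-compact. For $m\in\mathcal K_B$, regard $F_m$ as a function on $\R$.

By \eqref{eq:atom}, each $m\in\mathcal K_B$ has an atom of modulus at least $1/k$ at some $r_j(y)$. So there is an open interval $U$ with extremity $r_j(y)$ on which $F_m$ has constant sign and modulus greater than $1/(3k)$. Choose $6kn+2$ open boxes of diameter less than $1/(n+1)$ that meet $r[A]$, have closure in $B$, and have $j$-th side contained in $U$. Choose them so that, in each coordinate, the closures of their sides are pairwise disjoint.

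For all $m'$ in a weak* neighborhood of $m$ in $\mathcal K_B$, the mean of $F_{m'}$ over each of these $j$-th sides has modulus greater than $1/(3k)$. At most $6kn$ of the sides have $\vert m'\vert$-measure at least $1/(6k)$. On each of the others, $\vert F_{m'}\vert>1/(6k)$ everywhere. Cover $\mathcal K_B$ by finitely many such neighborhoods, and let the corresponding boxes be the successors of $B$. They have the following property:
\begin{itemize}
\item[($*$)] for each $m\in\mathcal K_B$ there are $j$ and two successors of $B$, whose closed sides are disjoint in every coordinate, such that $\vert F_m\vert>1/(6k)$ on both $j$-th sides.
\end{itemize}

Each level is finite, so the countable family $(\nu_B)$, indexed by the nodes of the tree, is weak*-null. Let $(\mu_B)$ be a weak*-null lifting, with norms bounded by an integer $n_0\ge2$, and put $m_B=\theta_*\mu_B$. Starting at level $n_0$ and applying ($*$) to $m_B$ at each node, we obtain a binary subtree.

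The boxes along each branch of this subtree have a single common point, which lies in $Z^k$. Some $j$ occurs infinitely often along the branch. The $j$-th coordinate of the point therefore belongs to the Borel set
\[T=\big\{t\in Z:F_{m_B}(t)\not\to0\big\}.\]
Distinct branches give points that differ in every coordinate, so $T$ is uncountable. On the other hand, $(m_B)$ has a weak*-null lifting through the increasing map $\theta$. By \cite[Proposition~2.5]{CTlines}, this implies that $T\cap Q(\theta)$ is countable. Thus $T\setminus Q(\theta)$ is an uncountable Borel set, and it contains a Cantor set.
\end{proof}

\begin{teo}\label{thm:final}
For a continuous image $M$ of a compact line, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $M$ is Cantor-free;
\item[(b)] every continuous surjection from a compact line onto $M$ has the $c_0(I)$-extension property with constant $4+\varepsilon$, for every set $I$ and every $\varepsilon>0$;
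\item[(c)] every continuous surjection from a compact line onto $M$ has the $c_0$-extension property.
\end{itemize}
If $M$ is itself a compact line, the constant in {\em(b)} can be replaced with $2$.
\end{teo}
\begin{proof}
By Theorem~\ref{thm:free} and Corollary~\ref{thm:freeline}, only (c)$\Rightarrow$(a) remains. Let $\Delta\subset M$ be a Cantor set, and identify it with the ternary subset of $[0,1]$. Take a continuous surjection $\phi:K\to M$ from a zero-dimensional compact line, and a retraction $\rho$ of $K$ onto $X=\phi^{-1}[\Delta]$ as in Lemma~\ref{thm:retraction}. We will rearrange $K$.

For $z\in\Delta$, let $K_z$ be the compact line obtained from the closed set $(\phi\circ\rho)^{-1}(z)$ by adding a new minimum $z^-$ and a new maximum $z^+$. Let $K'$ be the lexicographic sum of the lines $K_z$, $z\in\Delta$. It is a compact line, and its projection $\theta:K'\to\Delta$ is a continuous increasing surjection with $Q(\theta)=\Delta$ (see \cite[Remark~2.4]{RT}). Define a surjection $\phi':K'\to M$ by $\phi'(z^\pm)=z$ and $\phi'(x)=\phi(x)$ for $x\in K$.

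The map $\phi'$ is continuous on each $K_z$. To check continuity on $K'$, let $x_p$ converge to a point of $K_z$ along an ultrafilter, with $z_p=\theta(x_p)\ne z$. The limit is then $z^-$ or $z^+$, so we must show that $\phi'(x_p)\to z$. This is clear if the $x_p$ are a.e.\ new points. Otherwise let $x$ be their limit in $K$. Since $\phi(\rho(x))=z$ and $\phi(\rho(x_p))=z_p\ne z$, the map $\rho$ is not locally constant at $x$. Hence $x\in X$, and $\phi'(x_p)\to\phi(x)=z$.

For $y\in\Delta$ we have $\theta[(\phi')^{-1}(y)]=\{y\}$. By Proposition~\ref{thm:obstruction}, $\phi'$ does not have the $c_0$-extension property.
\end{proof}

For finite-to-one maps on a Cantor-free line, the spectrum decides the property for each individual map.

\begin{cor}
Let $K$ be a Cantor-free compact line, for instance the double arrow space. Let $\phi:K\to M$ be a continuous surjection with finite fibers and $I$ be an infinite set. Then $\phi$ has the $c_0(I)$-extension property if and only if $M$ is Cantor-free.
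\end{cor}
\begin{proof}
One implication is Theorem~\ref{thm:free}. For the other, let $\Delta\subset M$ be a Cantor set and choose $g\in C(M)$ injective on $\Delta$. The function $g\circ\phi$ factors through a continuous increasing surjection $\theta:K\to Z\subset[0,1]$ (see the proof of \cite[Lemma~2.27]{RT}). The sets $\theta[\phi^{-1}(y)]$, $y\in\Delta$, are then finite and pairwise disjoint.

If $\phi$ had the $c_0(I)$-extension property, it would have the $c_0$-extension property, and Proposition~\ref{thm:obstruction} would give a Cantor set in $Z\setminus Q(\theta)$. Since $\theta$ is injective on its preimage, this preimage would be a Cantor set in $K$.
\end{proof}

\begin{rem}\label{thm:open}
The assumption on the fibers cannot be omitted. For the Cantor set $\Delta$ there is a continuous surjection $\phi:\DA(\Delta;\Delta)\to\Delta$ with $Q(\phi)=\Delta$ whose subalgebra is complemented (see the proof of \cite[Lemma~5.4]{KKM}, which follows an argument of Marciszewski). So the hypotheses of Theorems~\ref{thm:comparison} and~\ref{thm:free} are not necessary for a particular map. We do not know how to characterize the maps with the extension property among all those whose range contains a Cantor set. We also do not know whether the constant $4+\varepsilon$ in Theorem~\ref{thm:free} can be lowered to $2$.
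\end{rem}

\end{document}
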